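# Limit theory for the layers of the random convex hull peeling in an arbitrary polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peeling a finite point set means repeatedly deleting the vertices of its convex hull. For a Poisson process of intensity $\lambda$ in a simple $d$-polytope and fixed $n$, Calka and Quilan obtained expectation and variance asymptotics and a central limit theorem for the face numbers and the defect volume of the $n$-th hull. We remove the assumption of simplicity and show that the limits are proportional to the number of flags. We obtain the Berry–Esseen rate $\log^{-(d-1)/2}\lambda$, which is optimal for the face numbers, and we treat samples of fixed size. Our estimates are uniform in $n$. They give central limit theorems when $n$ grows like a suitable power of $\log\lambda$, and the asymptotic mean defect volume, with a law of large numbers, in the whole range $n=o(\lambda^{2/(d+1)})$.

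*MSC 2020:* Primary 60D05, 60F05; Secondary 52A22, 60G55.

## 1. Introduction

Rényi and Sulanke [18] discovered that the convex hull of many uniform points in a polygon has only logarithmically many vertices. To describe the situation in dimension $d\ge2$, let $|\cdot|$ denote volume, let $K\subset\mathbb R^d$ be a polytope with $|K|=1$, and let $\mathcal P_\lambda$ be a homogeneous Poisson process of intensity $\lambda$ in $\mathbb R^d$. A *flag* of $K$ is a chain of faces $F_0\subset\dots\subset F_{d-1}$ with $\dim F_i=i$. We put
$$\tau(K)=\frac{\text{number of flags of }K}{d!}.$$
When $K$ is simple, this is its number of vertices.

The mean number of $k$-faces of $\operatorname{conv}(\mathcal P_\lambda\cap K)$ is asymptotically proportional to $\tau(K)\log^{d-1}\lambda$, by work of Bárány and Buchta [2] and Reitzner [17]. Bárány and Reitzner [4, 5] found the order of the variance and proved a central limit theorem. Calka and Yukich [10] obtained the limiting variance for simple $K$. In the plane, the optimal rate of normal approximation is due to Gusakova, Reitzner and Thäle [15] for the vertex number in a polygon, and to Thäle [20] in all convex bodies.

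The *convex hull peeling* of a finite set $X$ is defined by
$$\operatorname{conv}_1(X)=\operatorname{conv}(X),\qquad \operatorname{conv}_{n+1}(X)=\operatorname{conv}\big(X\cap\operatorname{int}\operatorname{conv}_n(X)\big).$$
The boundary of $\operatorname{conv}_n(X)$ is the $n$-th *layer*. We write $H_n(D)=\operatorname{conv}_n(\mathcal P_\lambda\cap D)$ and study
$$N_{n,k,\lambda}=f_k(H_n(K)),\qquad V_{n,\lambda}=|K\setminus H_n(K)|,$$
where $f_k$ counts $k$-faces, $0\le k\le d-1$.

Dalal [13] showed that the total number of layers has order $\lambda^{2/(d+1)}$, and Calder and Smart [7] identified the limit shape at that scale. Layers with a fixed label were studied by Calka and Quilan, first in the ball [8] and then in a simple polytope [9]. The main theorem of [9] gives the limits of $\mathbb EN_{n,k,\lambda}$ and $\operatorname{Var}N_{n,k,\lambda}$ after division by $\log^{d-1}\lambda$. It also states that
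$$d_{\rm Kol}(N_{n,k,\lambda})=O\big(\log^{-(d-1)/2}(\lambda)\,(\log\log\lambda)^{9d^2+12(d-1)}\big).$$
Here $d_{\rm Kol}(Z)$ is the Kolmogorov distance between $(Z-\mathbb EZ)/\sqrt{\operatorname{Var}Z}$ and a standard Gaussian variable. Non-simple polytopes, samples of fixed size and growing labels are listed as open problems in [9, Section 7].

We address these three questions and remove the iterated logarithm. Throughout the paper,
$$m=n^{(d+1)/2},\qquad L=\log(\lambda/m).$$

**Theorem 1.1.** *There are finite constants $c_{n,k,d}$ and $c'_{n,k,d}$, independent of $K$ and bounded below by a positive number depending only on $d$, with the following property. For every polytope $K$ of volume one and every $\varepsilon>0$, there are $C,L_0$ such that, for all $n\ge1$ and $\lambda$ with $L\ge L_0$,*
$$\big|\mathbb EN_{n,k,\lambda}-c_{n,k,d}\,\tau(K)L^{d-1}\big|\le Cn^{\frac{d-1}2+\varepsilon}L^{d-2},\tag{1.1}$$
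$$\big|\operatorname{Var}N_{n,k,\lambda}-c'_{n,k,d}\,\tau(K)L^{d-1}\big|\le Cn^{d-1+\varepsilon}L^{d-2},\tag{1.2}$$
$$d_{\rm Kol}(N_{n,k,\lambda})\le Cn^{\varepsilon}\Big(\frac n{\log\lambda}\Big)^{\frac{d-1}2}.\tag{1.3}$$
*For fixed $n$, the distance in (1.3) has exact order $\log^{-(d-1)/2}\lambda$.*

**Theorem 1.2.** *There are finite constants $c'_{V,n,d}\ge c_{V,n,d}$, independent of $K$, such that in the setting of Theorem 1.1,*
$$\big|\lambda\,\mathbb EV_{n,\lambda}-c_{V,n,d}\,\tau(K)L^{d-1}\big|\le CmL^{d-2},\tag{1.4}$$
$$\big|\lambda^2\operatorname{Var}V_{n,\lambda}-c'_{V,n,d}\,\tau(K)L^{d-1}\big|\le Cn^{d+1+\varepsilon}L^{d-2},\tag{1.5}$$
$$d_{\rm Kol}(V_{n,\lambda})\le Cn^{\frac{d+1}4+\varepsilon}L^{-\frac{d-1}2}.\tag{1.6}$$
*The ratio $c_{V,n,d}/m$ lies between two positive constants depending only on $d$. Moreover, $\mathbb E|V_{n,\lambda}/\mathbb EV_{n,\lambda}-1|\to0$ whenever $n=o(\lambda^{2/(d+1)})$.*

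**Theorem 1.3.** *Fix $A>0$. For large integers $\lambda$ and $n\le\log^A\lambda$, the estimates (1.1)–(1.6) remain true when $\mathcal P_\lambda\cap K$ is replaced by $\lambda$ independent uniform points of $K$.*

For fixed $n$ we have $L=\log\lambda+O(1)$, so the four constants are those of [9]. For growing $n$ and any $\varepsilon>0$, the face numbers are asymptotically normal when $n\le\log^{1-\varepsilon}\lambda$, and the defect volume is when $n\le\log^{2(d-1)/(d+1)-\varepsilon}\lambda$.

The relative error in (1.4) is $O(1/L)$, so that formula covers every $n=o(\lambda^{2/(d+1)})$. By (3.1) below, it also gives the mean number of points on the first $n$ layers. In a polygon this number has order $n^{3/2}L$, to be compared with the bound $O(n^3\log(\lambda/n^2))$ of Guo, Li and Pei [14]. We do not reach this full range for single-layer face numbers, variances or central limit theorems.

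The proof departs from [9] in three main ways.

- Stabilization is obtained by comparing $K$ with a slightly shrunken copy of itself and compensating with a slightly larger intensity. This treats all layers at once and gives a stabilization radius of order $\log(2n)$.
- We rescale near each flag instead of each vertex. Most local windows are then exact copies of boxes in an orthant, whether or not $K$ is simple.
- The variance lower bounds come from a spatial Markov property, and do not deteriorate with $n$.

Section 2 contains the geometry and Section 3 the stabilization estimates. Section 4 introduces the scores, whose expectations and covariances are summed in Section 5. The theorems are proved in Section 6, and Section 7 collects some remarks.

Unless stated otherwise, $c$ and $C$ denote positive constants that may change at each occurrence. They may depend on $K$, on $\varepsilon\in(0,1]$ and on a moment order $p$, but never on $n$ or $\lambda$. The same applies to $O(\cdot)$ and $\asymp$.

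## 2. Macbeath regions, flags and rescaling

We first describe a metric adapted to the problem. It is a variant of the Hilbert metric; see [21] for the role of flags in that geometry.

### 2.1. Macbeath regions

Let $W=\{\ell_1\ge0,\dots,\ell_J\ge0\}$ be a $d$-polytope, where the $\ell_j$ are non-constant affine functions. For $x,y\in\operatorname{int}W$, put
$$\rho_W(x,y)=\max_j\Big|\log\frac{\ell_j(y)}{\ell_j(x)}\Big|.$$
The closed ball $B_W(x,r)$ is a polytope described by $2J$ inequalities. The centred Macbeath region is
$$M_W(x)=(W-x)\cap(x-W)=\{z:|\nabla\ell_j\cdot z|\le\ell_j(x)\text{ for all }j\}.$$
We put $u_W(x)=|M_W(x)|$ and $\mu_W(dx)=dx/u_W(x)$. The definitions give
$$u_W(y)\le e^{d\rho_W(x,y)}u_W(x),\qquad (1-e^{-r})M_W(x)\subset B_W(x,r)-x\subset e^rM_W(x).\tag{2.1}$$
In particular, $\mu_W(B_W(x,1))\ge c$.

If an affine function $\ell$ is nonnegative on a convex body $D$ and equals $1$ at some $z\in D$, then
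$$|D\cap\{\ell<\delta\}|\le d\delta|D|.\tag{2.2}$$
Indeed, for $\delta<1$ the rest of $D$ contains $(1-\delta)D+\delta z$.

**Lemma 2.1.** *The following hold with constants depending only on $d$ and $J$.*

(i) *There is a parallelepiped $P$ centred at $0$ such that $P/d\subset M_W(x)\subset P$.*

(ii) *$\mu_W(B_W(x,r))\le Cr^d$.*

(iii) *For $s\ge0$, $\ \mu_W\{e^{-s-1}<u_W/|W|\le e^{-s}\}\le C(1+s)^{d-1}$.*

*Proof.* Let $a_j=\nabla\log\ell_j(x)$, and choose a $d$-element set $I$ maximizing $|\det(a_j)_{j\in I}|$. By Cramer's rule, every $a_i$ is a combination of the $a_j$, $j\in I$, with coefficients in $[-1,1]$. Hence $P=\{z:|a_j\cdot z|\le1,\ j\in I\}$ satisfies (i).

On the region where a given $I$ is maximizing, $1/u_W$ is therefore comparable to this determinant. The determinant is the Jacobian of the injective map $x\mapsto(\log\ell_j(x))_{j\in I}$. Changing variables and summing over $I$ proves (ii).

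For (iii), normalize $\max_W\ell_j=1$. Since $\ell_j\le2\ell_j(x)$ on $x+M_W(x)$, (2.2) gives $u_W(x)\le2d\,\ell_j(x)|W|$. On the set considered, each new coordinate thus lies in $[-s-C,0]$. The Jacobian is proportional to $1/\prod_{j\in I}\ell_j$, so the sum of the new coordinates lies in an interval of bounded length. This proves (iii). ∎

Summing (iii) over the integers $s\ge0$ yields, for every $a>0$,
$$\int_We^{-u_W(x)/a}\,dx\le Ca\log^{d-1}(2+|W|/a).\tag{2.3}$$

From now on $\ell_1,\dots,\ell_J$ define the facets of $K$. We drop the subscript when $W=K$, and put
$$t(x)=\log(\lambda u(x)/m).$$

### 2.2. Flags and rescaling

Fix a flag, put $F_d=K$, and let $z_i$ be the barycentre of $F_i$. Define affine coordinates by
$$x=z_0+\sum_{i=1}^ds_i(z_i-z_{i-1}),\qquad s_0=1.$$
The simplices $S=\{1\ge s_1\ge\dots\ge s_d>0\}$, one for each flag, partition $K$ up to a null set. Such flag simplices are used for floating bodies in [6].

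On the orthant $\mathcal O=\{s_1,\dots,s_d>0\}$, put
$$\rho_0(x,y)=\max_i\Big|\log\frac{s_i(y)}{s_i(x)}\Big|,\qquad g(x)=\min_{1\le i\le d}\log\frac{s_{i-1}}{s_i},\qquad h(x)=\log\frac{\lambda\,d!\,|S|\,s_1\cdots s_d}{m}.$$
The closed $\rho_0$-balls $B_0(x,r)$ are boxes. The map
$$x\mapsto(v,h),\qquad v=(\log s_1,\dots,\log s_{d-1}),$$
is a version of the scaling transform of [10]. It sends $\lambda\,dx$ to $me^h\,dv\,dh$.

**Lemma 2.2.** *There is $\kappa=\kappa(K)$ such that, for $x,y\in S$,*
$$|\rho(x,y)-\rho_0(x,y)|<\kappa,\qquad |t(x)-h(x)|\le\kappa.$$
*If $\kappa<r\le g(x)/2$, then $B_0(x,r)\subset S$ and $B(x,r-\kappa)\subset B_0(x,r)\subset B(x,r+\kappa)$.*

*Proof.* Let $i(j)$ be the first index with $\ell_j(z_{i(j)})>0$. Since $\ell_j(z_i)=0$ exactly when $\ell_j$ vanishes on $F_i$, we have $\ell_j(z_i)>0$ for all $i\ge i(j)$. With $s_{d+1}=0$, it follows that on $S$,
$$\ell_j=\sum_{i\ge i(j)}(s_i-s_{i+1})\ell_j(z_i)\asymp s_{i(j)}.$$
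Every $i\in\{1,\dots,d\}$ occurs as some $i(j)$, because some facet contains $F_{i-1}$ but not $F_i$. This compares the metrics.

The function $\ell_j$ involves only the coordinates $s_i$ with $i\ge i(j)$. Hence $M(x)$ contains a box with half-sides $cs_i(x)$. Choosing one $\ell_j$ for each value $i(j)=1,\dots,d$ gives a triangular system, and shows that $M(x)$ lies in a parallelepiped of volume $O(s_1\cdots s_d)$. Thus $u\asymp s_1\cdots s_d$ on $S$.

Finally, $g$ is $2$-Lipschitz for $\rho_0$, so $B_0(x,r)\subset S$. The two inclusions follow from the comparison of the metrics. For the first, note that the convex set $B(x,r-\kappa)$ cannot meet $\partial B_0(x,r)$. ∎

A *block* is the preimage in $\mathcal O$ of a cube $(a,h)+[0,1)^d$, with $(a,h)\in\mathbb Z^{d-1}\times\mathbb Z$. Its *height* is $h$ and its *corner* is the preimage of $(a,h)$. A *cell* is an intersection of a block with $S$ that has positive volume. The cells of all flags partition $K$ up to a null set.

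In each cell $Q$ we choose a point $x_Q$, taking the corner when $Q$ is a whole block. We write $h_Q$ for the height, $g_Q=g(x_Q)$ and $\rho(Q,Q')=\rho(x_Q,x_{Q'})$. Blocks have $\rho_0$-diameter at most $d$. We enlarge $\kappa$ so that $\kappa\ge d$ and all cells have $\rho$-diameter at most $\kappa$.

**Lemma 2.3.** *Let $L\ge1$. The $v$-volume of the section of $S$ at height $h$ and, for integer $h$, the number of cells of $S$ of height $h$ both equal*
$$\frac{L^{d-1}}{d!\,(d-1)!}+O\big((1+|h|)^{d-1}L^{d-2}\big).$$
*Under the additional restriction $g\le s$, where $s\ge0$, both are at most $C(1+s)(L+|h|)^{d-2}$. For every $c>0$,*
$$\sum_Qe^{-c|h_Q|}\le CL^{d-1},\qquad\sum_Qe^{-c(|h_Q|+g_Q)}\le CL^{d-2},\qquad\#\{Q':\rho(Q,Q')\le r\}\le C(1+r)^d.\tag{2.4}$$

*Proof.* Put $g_i=\log(s_{i-1}/s_i)$. The section is described by
$$g_i\ge0,\qquad\sum_{i=1}^d(d+1-i)g_i=L-h+\log(d!\,|S|)=:L_h.$$
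The change of variables $v\mapsto(g_1,\dots,g_{d-1})$ preserves volume. The section is thus a simplex of fixed shape and volume $(L_h)_+^{d-1}/(d!\,(d-1)!)$, and $\{g\le s\}$ lies within distance $Cs$ of its boundary. Counting unit cubes gives the first two claims and the two sums.

For the last bound, the cells of one flag within distance $r$ of $Q$ are at mutual $\rho_0$-distance at most $2r+\kappa$. ∎

## 3. Stabilization

This section shows that the $n$-th layer lies where $t(x)$ is of order one, and that its shape there depends only on nearby points.

### 3.1. Properties of the layers

We use three elementary facts.

**(P1)** If $X\subset Y$, then $\operatorname{conv}_n(X)\subset\operatorname{conv}_n(Y)$. This follows by induction; see also [13].

**(P2)** Adding or removing points in $\operatorname{int}\operatorname{conv}_n(X)$ does not change the first $n$ hulls. Moreover, $x\in\operatorname{int}\operatorname{conv}_n(X\cup\{x\})$ if and only if $x\in\operatorname{int}\operatorname{conv}_n(X)$.

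The first assertion again follows by induction. For the second, let $j$ be the first index with $x\notin\operatorname{int}\operatorname{conv}_j(X)$. Then $\operatorname{conv}_j(X\cup\{x\})$ is the convex hull of $x$ and $\operatorname{conv}_j(X)$, so $x$ is not in its interior.

**(P3)** Let $W$ be a polytope. Given $(\mathcal P_\lambda\cap W)\setminus\operatorname{int}H_n(W)$, the remaining points of $\mathcal P_\lambda\cap W$ form a Poisson process of intensity $\lambda$ in $\operatorname{int}H_n(W)$.

Indeed, by (P2), a subset $\xi\subset X$ equals $X\setminus\operatorname{int}\operatorname{conv}_n(X)$ exactly when $\xi$ avoids $\operatorname{int}\operatorname{conv}_n(\xi)$ and $X\setminus\xi\subset\operatorname{int}\operatorname{conv}_n(\xi)$. Summing over $\xi$ with the multivariate Mecke formula gives (P3).

Mecke's formula and (P2) also give the Efron-type identity
$$\sum_{j=1}^n\mathbb EN_{j,0,\lambda}=\lambda\,\mathbb EV_{n,\lambda}.\tag{3.1}$$

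We write
$$q(\lambda,D,x)=\mathbb P(x\notin\operatorname{int}H_n(D)).$$
By (P1), this is nonincreasing in $\lambda$ and in $D$.

### 3.2. Stabilization in height

For a parallelepiped $P$ with $\lambda|P|=s$, let $\Gamma(P)$ be the largest size of a subset of $\mathcal P_\lambda\cap P$ in convex position. Bárány [1] proved that $j$ uniform points in $P$ are in convex position with probability at most $(Cj^{-2/(d-1)})^j$, where $C=C(d)$. The mean number of $j$-subsets is $s^j/j!$. Hence, for some $C_0=C_0(d)$,
$$\mathbb P(\Gamma(P)\ge j)\le e^{-j}\qquad\text{whenever }j\ge C_0s^{(d-1)/(d+1)}.\tag{3.2}$$
The next proof follows the pigeonhole argument of [9, Section 2.2], keeping track of $n$.

**Lemma 3.1.** *For every polytope $W$ and $x\in\operatorname{int}W$,*
$$q(\lambda,W,x)\le C\exp(-c\lambda u_W(x)/m),$$
*with constants depending only on $d$.*

*Proof.* By Lemma 2.1(i), $W$ contains a parallelepiped centred at $x$ whose $2^d$ open coordinate sub-boxes each have Poisson mean $s\ge(2d)^{-d}\lambda u_W(x)$. We may assume $s\ge(2C_0n)^{(d+1)/2}$.

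If every sub-box meets $H_n(W)$, then $x\in\operatorname{int}H_n(W)$. Otherwise, all Poisson points of some sub-box $P$ lie on the first $n-1$ layers. Then either $P$ contains at most $s/2$ points, or $\Gamma(P)\ge s/(2n)$. These events have probabilities at most $e^{-s/8}$ and $e^{-s/(2n)}$, and $n\le m$. ∎

If $W$ is described by at most $2J$ inequalities, (2.3) now gives
$$\lambda\,\mathbb E|W\setminus H_n(W)|\le Cm\log^{d-1}(2+\lambda|W|/m).\tag{3.3}$$
In the orthant there is also an estimate in the opposite direction.

**Lemma 3.2.** *For bounded $D\subset\mathcal O$ and $x\in\mathcal O$, we have $1-q(\lambda,D,x)\le(Ce^{h(x)})^n$, where $C=C(d)$.*

*Proof.* Put $\pi=me^h$ and $\mathcal C(y)=\{z\in\mathcal O:\sum_is_i(z)/s_i(y)<d\}$. If $y\in\operatorname{int}H_j(D)$, then $\mathcal C(y)$ contains a vertex of $H_j(D)$. Thus $x\in\operatorname{int}H_n(D)$ forces the existence of distinct Poisson points $y_1,\dots,y_n$ with $y_i\in\mathcal C(y_{i-1})$, where $y_0=x$.

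Dirichlet's integral and Stirling's formula give
$$\lambda\int_{\mathcal C(y)}\pi(z)^{j-1}dz=\frac{d^{dj}\,((j-1)!)^d}{(dj)!}\,\pi(y)^j\le Cj^{-(d+1)/2}\pi(y)^j.$$
The mean number of chains is therefore at most $(C\pi(x))^n(n!)^{-(d+1)/2}$. Conclude with $n!\ge(n/e)^n$. ∎

### 3.3. Stabilization in width

We start with a deterministic comparison principle.

**Lemma 3.3.** *Let $X$ be finite, and let $D,A,W$ be polytopes with $D\cap A\subset W$. If $D\cap\partial A\subset\operatorname{conv}_n(X\cap W)$, then*
$$\operatorname{conv}_j(X\cap D)\cap A\subset\operatorname{conv}_j(X\cap W)\qquad(1\le j\le n).$$

*Proof.* We argue by induction on $j$. It suffices to consider an extreme point $y$ of the left-hand side. If $y\in\partial A$, the hypothesis applies. Otherwise $y$ is a vertex of $\operatorname{conv}_j(X\cap D)$ lying in $\operatorname{int}A$, so $y\in X\cap W$. This settles $j=1$. For $j\ge2$, the point $y$ is interior to $\operatorname{conv}_{j-1}(X\cap D)\cap A$, hence to $\operatorname{conv}_{j-1}(X\cap W)$. Thus $y\in\operatorname{conv}_j(X\cap W)$. ∎

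For the rest of this section, fix $x\in\operatorname{int}K$ and normalize $\ell_j(x)=1$ for all $j$. For $r\ge2d$, put
$$\delta=e^{-r/(2d)},\qquad\theta_r=(1-\delta)^{-d},\qquad\Sigma_r=\{y:\min_j\ell_j(y)\ge\delta,\ \max_j\ell_j(y)=e^r/4\}.$$
The set $\Sigma_r$ will shield $x$ from the distant part of $K$.

**Lemma 3.4.** *For $r\ge2d$, with $\eta_r(t)=C\exp(-ce^{t+r/2})$,*
$$\mathbb P\big(\Sigma_r\not\subset H_n(B(x,r))\big)\le\eta_r(t(x)),\tag{3.4}$$
$$q(\theta_r\lambda,B(x,r),x)\le q(\lambda,K,x)+\eta_r(t(x)).\tag{3.5}$$

*Proof.* Let $W=B(x,r)$, $R=e^r/4$ and $y\in\Sigma_r$. If $z\in M(x)$ or $z=\pm(y-x)$, then
$$\delta|\nabla\ell_j\cdot z|\le\delta\max(1,\ell_j(y))\le\ell_j(y).$$
Thus $\ell_j(y\pm\delta z/2)\in[\delta/2,3R/2]\subset[e^{-r},e^r]$, and
$$M_W(y)\supset\tfrac\delta2\operatorname{conv}\big(M(x)\cup\{\pm(y-x)\}\big).$$

Choose $j$ with $\ell_j(y)=R$. The symmetric body $M(x)$ lies in the slab $|\nabla\ell_j\cdot z|\le1$, and its central section parallel to the slab is the largest such section. The bipyramid over that section with apices $\pm(y-x)$ therefore has volume at least $(R-1)u(x)/d$. Hence
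$$u_W(y)\ge c\delta^dR\,u(x)\ge ce^{r/2}u(x).$$
The set $\Sigma_r$ is a union of at most $J$ polytopes, each with a bounded number of vertices. Applying Lemma 3.1 at those vertices and using convexity proves (3.4).

Now let $D=\{\min_j\ell_j\ge\delta\}=x+(1-\delta)(K-x)$ and $A=\{\max_j\ell_j\le R\}$. Then $D\cap A\subset W$, $D\cap\partial A=\Sigma_r$ and $x\in\operatorname{int}A$. Estimate (3.4) remains true at the larger intensity $\theta_r\lambda$, so Lemma 3.3 gives
$$q(\theta_r\lambda,W,x)\le q(\theta_r\lambda,D,x)+\eta_r(t(x)).$$
By homothety, $q(\theta_r\lambda,D,x)=q(\lambda,K,x)$. ∎

The change of intensity is removed by sprinkling, as in percolation theory.

**Lemma 3.5.** *For all $r>0$,*
$$\mathbb P\big(x\in\operatorname{int}H_n(K)\setminus\operatorname{int}H_n(B(x,r))\big)\le Cme^{C|t(x)|-cr}.$$

*Proof.* We may assume $r\ge\max(2d,4|t(x)|)$. Let $W=B(x,r)$. By (P1), the probability equals $q(\lambda,W,x)-q(\lambda,K,x)$.

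Add an independent Poisson process of intensity $(\theta_r-1)\lambda$ in $W$. By (P2), the $n$-th hull is unchanged unless a new point falls outside its interior. By (2.1) and (3.3),
$$q(\lambda,W,x)-q(\theta_r\lambda,W,x)\le(\theta_r-1)\lambda\,\mathbb E|W\setminus H_n(W)|\le Cmr^{d-1}e^{-r/(2d)}.$$
Add (3.5), where $\eta_r(t(x))\le C\exp(-ce^{r/4})$. ∎

We can now stabilize the shape of the hull in a neighbourhood of $x$.

**Proposition 3.6.** *For all $r>0$,*
$$\mathbb P\big(H_n(B(x,r))\cap B(x,2\kappa)\ne H_n(K)\cap B(x,2\kappa)\big)\le Cm^2e^{C|t(x)|-cr}.$$

*Proof.* Write $t=t(x)$ and $H'=H_n(B(x,r))$. Put $s=\gamma r$ and $s'=s/(2d)$, with $\gamma>0$ a small constant. We may assume that $r$ is large. Consider three events.

(a) $\Sigma_{s'}\subset H'$. By (3.4), this fails with probability at most $Ce^{-t-s'/2}$.

(b) No Poisson point $y\in K$ has $\max_j\ell_j(y)\le e^{s'}$ and $\min_j\ell_j(y)<e^{-s}$. The body $K\cap\{\max_j\ell_j\le e^{s'}\}$ lies in $x+e^{s'}M(x)$. By (2.2), the event fails with probability at most $Cme^{t-s/2}$.

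(c) If $n\ge2$, every Poisson point of $B(x,s)\cap\operatorname{int}H_{n-1}(K)$ lies in $\operatorname{int}H_{n-1}(B(x,r))$. For $y\in B(x,s)$ we have $B(y,r-s)\subset B(x,r)$. Mecke's formula, (P2) and Lemma 3.5 for $n-1$ bound the probability of failure by
$$Cm^2e^{t+ds}e^{C(|t|+ds)-c(r-s)}.$$

For small $\gamma$, all three bounds have the required form. Suppose that the events hold and that $z\in B(x,2\kappa)\cap H_n(K)$ lies outside $H'$. A closed half-space containing $z$ and missing $H'$ contains a vertex $y$ of $H_n(K)$. Since $y\notin H'$, (c) gives $y\notin B(x,s)$. Then (b) gives $\max_j\ell_j(y)>e^{s'}$.

Along the segment from $z$ to $(z+y)/2$, all $\ell_j$ are at least $e^{-2\kappa}/2$, while $\max_j\ell_j$ passes from at most $e^{2\kappa}$ to at least $e^{s'}/2$. For large $r$, this segment meets $\Sigma_{s'}$. But it lies in the half-space, which contradicts (a). ∎

## 4. Scores

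For a Borel set $Q$ and a polytope $D$, we consider either of the scores
$$\nu(Q,D)=\frac1{k+1}\sum_{\substack{y\in Q\\ y\text{ vertex of }H_n(D)}}\#\{k\text{-faces of }H_n(D)\text{ containing }y\},$$
$$\nu(Q,D)=\lambda|Q\setminus H_n(D)|.$$
Both are determined by the trace of $H_n(D)$ on any open neighbourhood of $Q$, since the faces through a vertex correspond to those of its tangent cone.

For a cell $Q$, put $Y_Q=\nu(Q,K)$, and let $Z=\sum_QY_Q$. Almost surely all $k$-faces are simplices, so $Z$ is $N_{n,k,\lambda}$ or $\lambda V_{n,\lambda}$. We set
$$b=n^{(d-1)/2}\ \text{ for faces},\qquad b=m\ \text{ for the volume},\qquad\beta=bn^\varepsilon.$$

### 4.1. Moment bounds

A *cap* of a convex body $D$ is its intersection with a closed half-space. Let $w(D)$ be $\lambda$ times the volume of the union of all caps of volume at most $1/\lambda$. Such a cap is empty with probability at least $e^{-1}$, so Mecke's formula gives
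$$\mathbb Ef_0(H_1(D))\ge e^{-1}w(D).\tag{4.1}$$

We use the economic cap covering of Bárány and Larman [3] in the following form [5, Theorem 2.5 and the proof of Claim 2.6]. If $\lambda|D|\ge(2d)^{2d}$ and $1<\theta<\lambda|D|$, there are at most $Cw(D)$ caps of volume at most $C\theta^d/\lambda$ such that every cap of volume at most $\theta/\lambda$ lies in one of them. Here $C=C(d)$.

**Lemma 4.1.** *If $W$ is described by at most $2J$ inequalities and $p\ge1$, then*
$$\|f_k(H_n(W))\|_p\le Cn^{(d-1)/2}\log^{2d^2}(2+\lambda|W|).$$

*Proof.* We first count vertices. By (2.1) and Lemma 2.1(i), $B_W(y,1)$ lies in a parallelepiped $P_y$ of volume at most $Cu_W(y)$. Since unit balls have $\mu_W$-measure at least $c$,
$$f_0(H_n(W))\le C\int_W\Gamma(P_y)\,\mathbf 1\{B_W(y,1)\not\subset\operatorname{int}H_n(W)\}\,\mu_W(dy).$$
Let $s=\lambda u_W(y)$. If $s\le1$, the integrand has $L^p$-norm at most $Cs^{1/p}$. If $s\ge1$, use (3.2), Lemma 3.1 at the vertices of $B_W(y,1)$, and Hölder's inequality. They bound the norm by
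$$Cs^{(d-1)/(d+1)}e^{-cs/m}\le Cn^{(d-1)/2}.$$
Minkowski's inequality and Lemma 2.1(iii) give
$$\|f_0(H_n(W))\|_p\le Cn^{(d-1)/2}\log^d(2+\lambda|W|).\tag{4.2}$$

Next, we claim that every convex body $D$, with $a=\lambda|D|$, satisfies
$$\|f_k(H_1(D))\|_p\le C\log^{d^2}(2+a)\,\big(1+\mathbb Ef_0(H_1(D))\big).\tag{4.3}$$
This is clear for bounded $a$. For large $a$, take $\theta=(2p+1)d\log a$. By Mecke's formula, the probability that some facet cuts off a cap of volume greater than $\theta/\lambda$ is at most $2a^de^{-\theta}$. Since $f_k\le\#(\mathcal P_\lambda\cap D)^d$, this event contributes $O(1)$ to the norm. So does the event that there are at most $d$ points.

Otherwise each $k$-face lies in one of the covering caps $D_i$, and $f_k\le\sum_i\#(\mathcal P_\lambda\cap D_i)^d$. This sum has norm at most $Cw(D)\theta^{d^2}$, and (4.1) gives (4.3).

By (P3), we may apply (4.3) conditionally with $D=H_{n-1}(W)$, where $H_0(W)=W$. If this set has empty interior, then $H_n(W)$ is empty. Conditional Jensen's inequality and (4.2) finish the proof. ∎

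The following estimate is the basis of Sections 5 and 6.

**Proposition 4.2.** *Let $Q$ be a cell, $p\ge1$ and $r\ge2\kappa$. Let $D$ be a polytope described by at most $2J$ inequalities, with $B(x_Q,r)\subset D\subset B(x_Q,r+2\kappa)$. Then*
$$\|Y_Q\|_p\le C\beta e^{-c|h_Q|},\qquad\|Y_Q-\nu(Q,D)\|_p\le C\beta e^{-c(r+|h_Q|)}.$$

*Proof.* Put $x=x_Q$ and $t=t(x)=h_Q+O(1)$. We have $Q\subset B(x,\kappa)$ and $\lambda|Q|\le Cme^t$. Each vertex $y$ of $B(x,\kappa)$ satisfies $B(y,\kappa)\subset D$, so $u_D(y)\ge cu(x)$. By Lemma 3.1, $\nu(Q,D)=0$ outside an event of probability $C\exp(-ce^t)$.

For the volume, these facts give $\|\nu(Q,D)\|_{2p}\le Cme^{-|t|}$. For faces they give $\mathbb P(\nu(Q,D)\ne0)\le Cme^{-|t|}$, while Lemma 4.1 gives
$$\|\nu(Q,D)\|_{4p}\le Cb(r+|t|+\log n)^{2d^2}.$$
An upper bound for a probability remains valid when raised to a power $\gamma\in(0,1]$. Taking $\gamma$ small and using Hölder's inequality, we obtain in both cases
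$$\|\nu(Q,D)\|_{2p}\le Cbn^{\varepsilon/2}r^{2d^2}e^{-c|t|}.\tag{4.4}$$

Let $D'$ satisfy the same assumptions as $D$. Proposition 3.6 and (P1) give
$$\mathbb P\big(\nu(Q,D)\ne\nu(Q,D')\big)\le\big(Cm^2e^{C|t|-cr}\big)^{\gamma'}\qquad(0<\gamma'\le1).$$
Choose $\gamma'$ small in terms of $\varepsilon$ and the constant $c$ in (4.4). Hölder's inequality then yields
$$\|\nu(Q,D)-\nu(Q,D')\|_p\le C\beta e^{-c(r+|t|)}.$$
Sum this estimate along the sequence $D,B(x,r+1),B(x,r+2),\dots$ Almost surely these sets eventually contain $\mathcal P_\lambda\cap K$, which proves the second claim. The first follows by taking $r=2\kappa$ and using (4.4). ∎

Scores computed in disjoint windows are independent. Using windows of radius $\rho(Q,Q')/3$ when this distance is large, we get
$$|\operatorname{Cov}(Y_Q,Y_{Q'})|\le C\beta^2e^{-c(\rho(Q,Q')+|h_Q|)}.\tag{4.5}$$

### 4.2. Limit scores

For the block $Q$ of index $(a,h)$ and corner $x$, put $\widehat Y^{\,r}_{a,h}=\nu(Q,B_0(x,r))$. The joint law of these variables does not depend on $K$, the flag or $\lambda$, and it is invariant under translations of $a$. Indeed, each such change is induced by an affine map between orthants that matches the blocks, the boxes and the intensity measures.

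Fix $n$, $h$ and $3\kappa\le r\le r'$. We can choose $\lambda$ and $a$ so that $g(x)\ge2r'$. Lemma 2.2 and Proposition 4.2 then compare both $\widehat Y^{\,r}_{a,h}$ and $\widehat Y^{\,r'}_{a,h}$ with $Y_Q$. By the invariance above, $\widehat Y^{\,r}_{a,h}$ converges in $L^2$, for every $a$ and $\lambda$, to a variable $\widehat Y_{a,h}$ satisfying
$$\|\widehat Y_{a,h}\|_2\le C\beta e^{-c|h|},\qquad\|\widehat Y_{a,h}-\widehat Y^{\,r}_{a,h}\|_2\le C\beta e^{-c(r+|h|)}.\tag{4.6}$$
In particular, the limit scores of one orthant satisfy (4.5) with $\rho_0$ in place of $\rho$.

For a cell $Q$, let $\widehat Y_Q$ be the limit score of its block. Then
$$\|Y_Q-\widehat Y_Q\|_2\le C\beta e^{-c(g_Q+|h_Q|)}.\tag{4.7}$$
If $g_Q\ge6\kappa$, the cell is a whole block and we compare both variables with the score in $B_0(x_Q,g_Q/2)$. Otherwise the two moment bounds suffice.

## 5. Decomposition of the expectation and variance

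In this section $L\ge1$. We show that all flags make the same leading contribution.

### 5.1. Summation over the flags

By (4.6) and the covariance bound, the series
$$c_\nu=\frac1{(d-1)!}\sum_{h\in\mathbb Z}\mathbb E\widehat Y_{0,h},\qquad c'_\nu=\frac1{(d-1)!}\sum_{h,h'\in\mathbb Z}\ \sum_{a\in\mathbb Z^{d-1}}\operatorname{Cov}(\widehat Y_{0,h},\widehat Y_{a,h'})$$
converge absolutely. They depend only on $n$, $d$ and the score, and they are the constants of Theorems 1.1 and 1.2.

**Proposition 5.1.** *We have*
$$\mathbb EZ=c_\nu\tau(K)L^{d-1}+O(\beta L^{d-2}),\qquad\operatorname{Var}Z=c'_\nu\tau(K)L^{d-1}+O(\beta^2L^{d-2}).$$

*Proof.* By (4.7) and (2.4), $\mathbb EZ=\sum_Q\mathbb E\widehat Y_{0,h_Q}+O(\beta L^{d-2})$. Counting the cells of each height with Lemma 2.3 proves the first formula.

For the second, let $\Lambda_h=\sum_{a,h'}\operatorname{Cov}(\widehat Y_{0,h},\widehat Y_{a,h'})$, so that $|\Lambda_h|\le C\beta^2e^{-c|h|}$. We claim that
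$$|\operatorname{Cov}(Y_Q,Z)-\Lambda_{h_Q}|\le C\beta^2e^{-c(g_Q+|h_Q|)}.\tag{5.1}$$
For bounded $g_Q$, this follows from (4.5) and (2.4).

For large $g_Q$, consider the $O(g_Q^d)$ blocks of the same orthant whose corners are within $\rho_0$-distance $g_Q/4$ of $x_Q$. They are cells $Q'$ with $g_{Q'}\ge g_Q/2$. By (4.7), replacing their covariances with $Y_Q$ by those of the limit scores has a total cost of the order in (5.1). All other cells are at $\rho$-distance at least $g_Q/4-C$ from $Q$, by Lemma 2.2. Their contribution, and that of all other blocks to $\Lambda_{h_Q}$, is controlled by the covariance bounds. This proves (5.1).

Sum (5.1) over $Q$ and apply Lemma 2.3 again. ∎

### 5.2. The defect volume in the whole range

For the volume, monotonicity lets us avoid the factor $n^\varepsilon$.

The probability $\widehat q_r(h)=q(\lambda,B_0(x,r),x)$, where $h=h(x)$, depends only on $n,d,r,h$. It is nonincreasing in $r$ and in $h$. Let $\widehat q=\lim_{r\to\infty}\widehat q_r$. Lemmas 3.1 and 3.2 give
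$$1-(Ce^h)^n\le\widehat q(h)\le C\exp(-ce^h),\tag{5.2}$$
with constants depending only on $d$. Hence $\Theta=\int_{\mathbb R}\widehat q(h)e^h\,dh$ lies between two positive constants depending only on $d$.

**Proposition 5.2.** *Estimate (1.4) holds with $c_{V,n,d}=m\Theta/(d-1)!$. Moreover, $\mathbb E|V_{n,\lambda}/\mathbb EV_{n,\lambda}-1|\to0$ as $L\to\infty$, uniformly in $n$.*

*Proof.* Let $r\ge2d+\kappa$ and $\alpha=\log\theta_{r-\kappa}=O(e^{-r/(2d)})$. We allow the constants in $\eta_r$ to change. If $x\in S$ has $g(x)\ge2r$ and $h(x)=h$, then Lemma 2.2 and (3.5) give
$$\widehat q_r(h+\alpha)-\eta_r(h)\le q(\lambda,K,x)\le\widehat q_{g(x)/2}(h)\le\widehat q_r(h).$$
For given $n$ and $h$, we may choose $\lambda$ and $x$ with $g(x)$ arbitrarily large. Thus $\widehat q_r(h+\alpha)\le\widehat q(h)+\eta_r(h)$ for all $h$. Inserting this back, we find that whenever $g(x)\ge2r$,
$$|q(\lambda,K,x)-\widehat q(h)|\le E_r(h):=\widehat q(h-\alpha)-\widehat q(h+\alpha)+\eta_r(h).$$

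We have $E_r(h)\le C\exp(-ce^h)$ and
$$\int E_r(h)e^h\,dh\le(e^\alpha-e^{-\alpha})\Theta+Ce^{-r/2}\le Ce^{-cr}.$$
By the Cauchy–Schwarz inequality, $\int(1+|h|)^dE_r(h)e^h\,dh\le Ce^{-cr}$. For $0\le r<2d+\kappa$, the same conclusions hold with $E_r(h)=C\exp(-ce^h)$.

Split $S$ into the regions $2r\le g<2r+2$, $r=0,1,\dots$ Lemma 2.3 gives
$$\lambda\int_Sq(\lambda,K,x)\,dx=\lambda\int_S\widehat q(h(x))\,dx+O(mL^{d-2})=\frac{m\Theta L^{d-1}}{d!\,(d-1)!}+O(mL^{d-2}).$$
Summing over the flags proves (1.4).

For the law of large numbers, fix $r\ge2d$ and put
$$V^r=\int_K\mathbf 1\{x\notin\operatorname{int}H_n(B(x,r))\}\,dx\ \ge\ V_{n,\lambda}.$$
Integrate (3.5) at intensity $\lambda/\theta_r$, and use (2.3) and (1.4). For large $L$ this gives
$$\mathbb EV^r/\mathbb EV_{n,\lambda}\le1+Ce^{-cr}+C/L.$$
The indicators at $x$ and $y$ are independent when $\rho(x,y)>2r$. By Lemma 3.1, their covariance is always at most $C\exp(-ce^{t(x)}-ce^{t(y)})$. Since $\lambda\,dy=me^{t(y)}\mu(dy)$, Lemma 2.1(ii) and (2.3) give $\lambda^2\operatorname{Var}V^r\le Cm^2r^dL^{d-1}$. Therefore
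$$\mathbb E|V_{n,\lambda}/\mathbb EV_{n,\lambda}-1|\le C\big(e^{-cr}+L^{-1}+r^{d/2}L^{-(d-1)/2}\big).$$
Let $L\to\infty$ and then $r\to\infty$. ∎

## 6. Proof of the main theorems

Since $\varepsilon$ is arbitrary, Propositions 5.1 and 5.2 prove (1.1), (1.2), (1.4), (1.5) and the law of large numbers. It remains to prove the lower bounds, the normal approximation and Theorem 1.3. We assume that $L$ is large.

### 6.1. Positivity of the limits for the face numbers

There are $c_d,C_d>0$ such that every convex body $D$ with $\lambda|D|\ge C_d$ satisfies
$$\operatorname{Var}f_k(H_1(D))\ge c_d\,w(D),\qquad w(D)\ge c_d\log^{d-1}(\lambda|D|).$$
The first inequality is due to Bárány and Reitzner [4] (see also [5, Section 3]), and the second to Bárány and Larman [3].

By (3.3), $\mathbb EV_{n,\lambda}\le Ce^{-L}L^{d-1}$, so $|H_{n-1}(K)|\ge1/2$ with probability at least $1/2$. Condition on the first $n-1$ layers. By (P3) and the law of total variance,
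$$\operatorname{Var}N_{n,k,\lambda}\ge c\log^{d-1}\lambda,\tag{6.1}$$
with $c=c(d)$. The same lower bound holds for $\mathbb EN_{n,k,\lambda}$, by (4.1) and the inequality $f_k\ge f_0/d-1$ for hulls of points in general position. Taking $K$ to be a simplex and letting $\lambda\to\infty$ gives the lower bounds on $c_{n,k,d}$ and $c'_{n,k,d}$.

### 6.2. Positivity of the limiting variance for the volume

**Proposition 6.1.** *We have $\lambda^2\operatorname{Var}V_{n,\lambda}\ge(1-C/L)\,\lambda\,\mathbb EV_{n,\lambda}$. In particular, $c'_{V,n,d}\ge c_{V,n,d}$.*

*Proof.* We use an inequality of Cramér–Rao type. Let $\phi(\lambda)=\mathbb EV_{n,\lambda}$, let $\mathcal N=\#(\mathcal P_\lambda\cap K)$, and let $\xi$ be the set of points on the first $n$ layers. Differentiating the Poisson weights gives
$$\lambda\phi'(\lambda)=\operatorname{Cov}(V_{n,\lambda},\mathcal N)=\operatorname{Cov}(V_{n,\lambda},\mathbb E[\mathcal N\mid\xi]).$$
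By (P3), $\operatorname{Var}\mathbb E[\mathcal N\mid\xi]=\lambda-\lambda\,\mathbb E|H_n(K)|=\lambda\phi$. Hence
$$(\lambda\phi')^2\le\lambda\phi\operatorname{Var}V_{n,\lambda}.$$
It suffices to show that $-\lambda\phi'\ge(1-C/L)\phi$.

Around the vertices $z$ of $K$, choose disjoint balls in which $K$ coincides with its tangent cones. Let $\chi_z:\mathbb R^d\to[0,1]$ be smooth, supported in the ball at $z$, and equal to $1$ near $z$. For $0<\theta<1$ we have $z+\theta(K-z)\subset K$, so homothety and (P1) give
$$q(\theta^d\lambda,K,x)\ge q(\lambda,K,z+\theta(x-z)).$$
Integrate this against $\chi_z$, and integrate $q(\theta^d\lambda,K,x)\ge q(\lambda,K,x)$ against $1-\sum_z\chi_z$. After a change of variables,
$$\phi(\theta^d\lambda)-\phi(\lambda)\ge\sum_z\int_K\Big[\theta^{-d}\chi_z\Big(z+\frac{y-z}\theta\Big)-\chi_z(y)\Big]q(\lambda,K,y)\,dy.$$
Dividing by $d(1-\theta)$ and letting $\theta\uparrow1$ yields
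$$-\lambda\phi'\ge\int_K\chi(y)\,q(\lambda,K,y)\,dy,\qquad\chi(y)=\sum_z\Big(\chi_z(y)+\frac1d\nabla\chi_z(y)\cdot(y-z)\Big).$$

The function $\chi$ is bounded and equals $1$ near the vertices. In each flag simplex, the set $\{\chi\ne1\}$ therefore lies in $\{s_1\ge c\}\subset\{g\le C\}$. By Lemmas 2.3 and 3.1, the integral of $q$ over this set is $O(mL^{d-2}/\lambda)$, which is $O(\phi/L)$ by (1.4). ∎

### 6.3. Proof of the central limit theorem

Let $\sigma^2=\operatorname{Var}Z$. For both scores we have shown that $\sigma^2\ge cL^{d-1}$.

Enumerate the cells as $Q_1,Q_2,\dots$, and write $h_j=h_{Q_j}$ and $\rho_{ij}=\rho(Q_i,Q_j)$. Let $\omega_j=\mathcal P_\lambda\cap Q_j$, and let $(\omega'_j)$ be an independent copy of $(\omega_j)$. A superscript $j$ indicates that $\omega_j$ has been replaced by $\omega'_j$. Put
$$\Delta_j=Z-Z^j,\qquad\widetilde\Delta_j=\mathbb E[\Delta_j\mid\omega_1,\dots,\omega_j,\omega'_j].$$

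*Step 1: localization of the differences.* A ball of radius $\rho_{ij}-2\kappa$ around $x_{Q_i}$ misses $Q_j$. Also $|h_i-h_j|\le d\rho_{ij}+C$, by (2.1). After decreasing $c$, Proposition 4.2 therefore gives
$$\|Y_{Q_i}-Y_{Q_i}^j\|_p\le C\beta e^{-c(\rho_{ij}+|h_j|)}.$$
Summing over $i$ yields
$$\|\widetilde\Delta_j\|_p\le\|\Delta_j\|_p\le C\beta e^{-c|h_j|}.\tag{6.2}$$

For $r\ge2\kappa$, keep only the terms of $\Delta_j$ with $\rho_{ij}\le r$, and compute each score in $B(x_{Q_i},r)$. This changes $\Delta_j$ by at most $C\beta e^{-c(r+|h_j|)}$ in $L^4$. The resulting variable depends only on $\omega'_j$ and the cells within distance $2r+\kappa$ of $Q_j$. By independence of the cells, its conditional expectation is an approximation of $\widetilde\Delta_j$ with the same properties.

Let $X_j$ denote either $\Delta_j\widetilde\Delta_j$ or $\Delta_j|\widetilde\Delta_j|$. Taking $r=\rho_{ij}/5$ when $\rho_{ij}$ is large, we obtain
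$$|\operatorname{Cov}(X_i,X_j)|\le C\beta^4e^{-c(\rho_{ij}+|h_j|)}.\tag{6.3}$$

*Step 2: Stein's method.* Let $G=\sum_j\Delta_j\widetilde\Delta_j$ and $G^*=\sum_j\Delta_j|\widetilde\Delta_j|$. These series converge in $L^2$ by (6.2). We claim that
$$d_{\rm Kol}(Z)\le\sigma^{-2}\big(\sqrt{\operatorname{Var}G}+2\sqrt{\operatorname{Var}G^*}\big).\tag{6.4}$$
Bounds of this kind go back to Chatterjee [11] and Lachièze-Rey and Peccati [16], and the treatment of the remainder follows Shao and Zhang [19]. We include the short argument.

The variables $\mathbb E[\widetilde\Delta_j\mid(\omega_i)_i]$ are the martingale differences of $Z$, and $\mathbb EG=\sum_j\mathbb E\widetilde\Delta_j^2=2\sigma^2$. Exchanging $\omega_j$ and $\omega'_j$ changes the signs of $\Delta_j$ and $\widetilde\Delta_j$. In particular, $\mathbb EG^*=0$.

Let $\Phi$ be the standard Gaussian distribution function, and let $\varphi$ be the bounded solution of
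$$\varphi'(y)-y\varphi(y)=\mathbf 1\{y\le z\}-\Phi(z).$$
Then $|\varphi'|\le1$, and $y\varphi(y)$ is nondecreasing with absolute value at most $1$ [12, Lemma 2.3]. Thus $\psi(y)=y\varphi(y)+\mathbf 1\{y>z\}$ is nondecreasing, $|\psi|\le2$, and the increments of $\psi$ dominate those of $\varphi'$ in absolute value. With $U=(Z-\mathbb EZ)/\sigma$, it follows that
$$\Big|\varphi(U)-\varphi(U^j)-\varphi'(U)\frac{\Delta_j}\sigma\Big|\le\frac{\Delta_j}\sigma\big(\psi(U)-\psi(U^j)\big).$$
The martingale decomposition and the exchange give
$$\mathbb E[U\varphi(U)]=\frac1{2\sigma}\sum_j\mathbb E\big[(\varphi(U)-\varphi(U^j))\widetilde\Delta_j\big].$$
Using the exchange once more on the remainder, we get
$$\Big|\mathbb E[U\varphi(U)]-\frac{\mathbb E[\varphi'(U)G]}{2\sigma^2}\Big|\le\frac{\mathbb E[\psi(U)G^*]}{\sigma^2}.$$
Together with Stein's equation, this proves (6.4).

*Step 3: the two variances.* Choose $r_1=C\log(2n)$ so large that, by (6.3) and (2.4), the pairs with $\rho_{ij}>r_1$ contribute $O(L^{d-1})$ to $\operatorname{Var}\sum_jX_j$. The other pairs contribute at most $Cr_1^d\sum_j\mathbb EX_j^2$.

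Split according to whether $|\Delta_j|\le\beta n^\varepsilon$. For $p>4$, Hölder's inequality gives
$$\mathbb EX_j^2\le\beta^2n^{2\varepsilon}\,\mathbb E\widetilde\Delta_j^2+(\beta n^\varepsilon)^{4-p}\,\mathbb E|\Delta_j|^p.$$
Take $p$ so large that $\beta^4n^{-\varepsilon(p-4)}\le1$ for all $n$. By (6.2),
$$\sum_j\mathbb EX_j^2\le2\beta^2n^{2\varepsilon}\sigma^2+CL^{d-1}\le C\beta^2n^{2\varepsilon}\sigma^2.$$
Hence (6.4) gives
$$d_{\rm Kol}(Z)\le Cbn^{3\varepsilon}/\sigma.$$
Now (6.1) proves (1.3). For the volume, Proposition 6.1 and (1.4) give $\sigma^2\ge cmL^{d-1}$, which proves (1.6).

Optimality follows from the usual lattice argument, as in [15, 20]. Since $N_{n,k,\lambda}$ is integer valued, its standardized distribution function is constant on an open interval of length $1/\sigma$ in $[-1,1]$. On that interval $\Phi$ increases by at least $c/\sigma$. For fixed $n$, (1.2) gives $\sigma\asymp\log^{(d-1)/2}\lambda$. This completes the proofs of Theorems 1.1 and 1.2. ∎

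### 6.4. Proof of Theorem 1.3

Let $x_1,x_2,\dots$ be independent uniform points in $K$, and let $\Pi$ be an independent unit-rate Poisson counting process. Realize $\mathcal P_s\cap K$ as $\{x_i:i\le\Pi(s)\}$, and let $Z'$ be the analogue of $Z$ for $\{x_i:i\le\lambda\}$. All estimates below are uniform in $n\le\log^A\lambda$.

With probability $1-O(\lambda^{-1/3})$,
$$|\Pi(\lambda)-\lambda|\le\lambda^{2/3}\qquad\text{and}\qquad\Pi(\lambda/2)<\lambda-\lambda^{2/3}.$$
On this event, (P1) and (P2) show that $Z=Z'$ unless some $x_i$, with $i>\Pi(\lambda/2)$ and $|i-\lambda|\le\lambda^{2/3}$, lies outside $\operatorname{int}\operatorname{conv}_n(\mathcal P_{\lambda/2}\cap K)$. By (3.3),
$$\mathbb P(Z\ne Z')\le C\lambda^{-1/3}+C\lambda^{2/3}\,\mathbb EV_{n,\lambda/2}\le\lambda^{-1/3+o(1)}.$$

Proposition 4.2 and (2.4) give $\|Z\|_p\le\lambda^{o(1)}$ for each $p$. Since $\mathbb P(\Pi(\lambda)=\lambda)\ge c\lambda^{-1/2}$, we also have $\|Z'\|_p\le C\lambda^{1/(2p)}\|Z\|_p$. Hölder's inequality with large $p$ yields $\|Z-Z'\|_2\le\lambda^{-1/7}$ for large $\lambda$.

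Consequently, the means, variances and standardized distribution functions' distances to $\Phi$ differ between the two models by at most $\lambda^{-1/7+o(1)}$. This is smaller than every right-hand side in (1.1)–(1.6). ∎

## 7. Concluding remarks

- *Position of the layers.* By (5.2), the $n$-th layer of the limit model is located where $h$ is of order one. In the coordinates of [9], its height above a fixed point is therefore $\frac{d+1}{2d}\log n$ up to a tight error. The growth is logarithmic, whereas [9, Section 7] anticipated linear growth.

- *Deeper layers.* It is natural to ask whether the variance asymptotics and central limit theorems hold for all $n=o(\lambda^{2/(d+1)})$. We do not prove this. Our argument bounds the fluctuation of a score by the size of the score, and this is the source of the powers of $n$. For instance, it only gives $cn^{(d+1)/2}\le c'_{V,n,d}\le Cn^{d+1+\varepsilon}$.

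- *The rate for the volume.* The lattice argument does not apply to $V_{n,\lambda}$, and we make no claim that (1.6) is optimal.
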